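\documentclass[11pt,a4paper]{article}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathds{X}}

\title{Optimal prediction of sequential discoveries\\ when species are defined by similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of new discoveries when an object counts as new if it resembles none of the objects already declared new. This rule is used to form operational taxonomic units from \textsc{dna} sequences. Resemblance is not transitive, so the population has no underlying species, the discoveries depend on the order of the data, and the Good--Turing estimator computed from cluster sizes is inconsistent. We show that the theory of unseen species can nevertheless be recovered, for every distribution and every symmetric notion of resemblance. Each discovery has a computable count, different from its cluster size, that obeys exactly the binomial mixture law of a species count. From these counts we estimate the discovery probability at the parametric rate. We also predict the number of discoveries among $m\ge n$ further objects, from a sample of $n$, with normalized error $n^{-n/(n+m)+o(1)}$. This exponent is minimax optimal, and uniformly consistent prediction is possible if and only if $m=o(n\log n)$, just as for labelled species.
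\end{abstract}

\section{Introduction}

This article concerns the extrapolation of an \emph{accumulation curve} $(K_n)_{n\ge1}$, where $K_n$ is the number of discoveries made among $n$ objects. The problem goes back to \citet{Fisher1943}, \citet{Good1953}, \citet{GT1956} and \citet{ET1976}, and it has a large Bayesian nonparametric literature \citep[e.g.][]{Lijoi2007}. Its distribution-free limits are also known. \citet{OSW2016} proved that $K_{n+m}$ can be predicted with error $o(n+m)$ precisely when $m=o(n\log n)$. \citet{PW2019} identified the optimal normalized error for a fixed ratio $m/n\ge1$ as $n^{-n/(n+m)}$, up to logarithmic factors. \citet{Eriksson2026} improved these factors and allowed each object to carry a bounded set of species.

These results assume that objects come with labels, and that a discovery is the first appearance of a label. In many applications there are no labels. For instance, \citet{Zito2020} want to know how many fungal species are missed at a given sequencing depth, and their species are operational taxonomic units, that is, groups of similar \textsc{dna} sequences. The basic sequential way of forming such groups is the \emph{leader rule} \citep{Hartigan1975}, which underlies widely used software \citep{Edgar2010}. Given objects $(X_n)_{n\ge1}$, it sets $K_n=D_1+\dots+D_n$, where
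\begin{equation}\label{eq:leader}
D_n=\begin{cases}
0,&\text{if $X_n$ is similar to some $X_i$ with $i<n$ and $D_i=1$},\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
Two sequences might be called similar if they agree in $97\%$ of their positions. The same rule removes near-duplicates from a stream of documents.

If similarity is transitive, then \eqref{eq:leader} counts equivalence classes and the classical theory applies. Otherwise, the clusters depend on the order of the data, as is well known in microbial ecology \citep{WS2015}. Deleting one object can change the status of almost all later ones, and $K_n/n$ need not concentrate. Moreover, we show that the Good--Turing formula applied to cluster sizes can underestimate the discovery probability by an arbitrarily large factor.

\citet{Zito2020} dispense with exchangeable labels by modelling the indicators $D_n$ directly, as independent variables whose means follow a parametric survival function. This leaves open which curves can actually arise, and how far they can be extrapolated without a parametric assumption. Distribution-free results involving similarity are due to \citet{Maurer2022}, \citet{Chatterjee2025}, \citet{Feldman2026} and \citet{Yi2026}. They concern a single further draw and events that are symmetric in the sample, so they cover neither the rule~\eqref{eq:leader} nor long-range prediction.

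We answer both questions for independent objects from an arbitrary distribution, under an arbitrary symmetric similarity relation. No assumption is made on dimension, on separation between clusters, or on the number of objects similar to a given one. Theorem~\ref{thm:rep} shows that each discovery has a latent frequency and an observable count which is binomial given that frequency. Theorem~\ref{thm:GT} shows that these counts repair the Good--Turing estimator. Our main result, Theorem~\ref{thm:main}, gives an explicit predictor such that, for all $m\ge n$,
\[
\frac{[E\{(\hat K_{n+m}-K_{n+m})^2\}]^{1/2}}{n+m}\le 6(1+x)e^{-x},\qquad x=\{1-o(1)\}\,\frac{n\log n}{n+m},
\]
where the $o(1)$ term depends on $n$ alone. Hence the minimax exponent and the prediction horizon are the same as for labelled species.

Our arguments draw on two other literatures. In physics, \eqref{eq:leader} is called random sequential adsorption \citep{Evans1993}. The recursion~\eqref{eq:rec} below is a discrete-time form of the rate equations used there for series expansions \citep{BK1989,Wang2000}, in which complete monotonicity of the mean discovery rate is implicit. In computer science, \eqref{eq:leader} is the random greedy independent set algorithm. Our counts are the sizes of the influence sets of \citet{CHK2016}, who used them to bound the mean number of changes caused by an update to a graph. The contributions here are the exact sampling law of these sets, a variance bound for their sizes that holds without degree conditions, and the resulting statistical theory. All proofs are in the Appendix.

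\section{A general representation for accumulation curves}

\subsection{Background on species sampling}

We first recall the identities on which the classical theory rests. Suppose that the $X_n$ are independent draws from a distribution with atoms of sizes $p_1,p_2,\dots$ and diffuse mass $p_0$, and that similar means equal. The \emph{structural distribution} is $\nu=p_0\delta_0+\sum_{h\ge1}p_h\delta_{p_h}$; see \citet{Pitman2006}. Let $\pi_n=\pr(D_n=1)$, and let $F_{j,n}$ be the number of species seen $j$ times among $X_1,\dots,X_n$. Then
\begin{equation}\label{eq:classical}
\pi_{n+1}=\int(1-p)^n\,\nu(dp),\qquad
E(F_{j,n})=\binom nj\int p^{j-1}(1-p)^{n-j}\,\nu(dp),\qquad 1\le j\le n.
\end{equation}
The estimators of \citet{Good1953}, \citet{GT1956} and \citet{Chao1984} all exploit the fact that one measure $\nu$ governs both the observed counts and the future discoveries.

\subsection{The model}

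Let $\X$ be a measurable space and let $\sim$ be a reflexive, symmetric and jointly measurable relation on $\X$. We call $x$ and $y$ \emph{similar} if $x\sim y$, and write $B(x)=\{y:y\sim x\}$. Let $(X_n)_{n\ge1}$ be independent with unknown common distribution $\mu$, and let $\F_n$ be the $\sigma$-field generated by $X_1,\dots,X_n$. An index $i$ with $D_i=1$ in~\eqref{eq:leader} is a \emph{leader}. The \emph{available set} and the \emph{discovery probability} after $n$ objects are
\[
A_n=\X\setminus\bigcup_{i\le n:\,D_i=1}B(X_i),\qquad M_n=\mu(A_n)=\pr(D_{n+1}=1\mid\F_n).
\]
Thus $\pi_{n+1}=E(M_n)$ is non-increasing. Our estimators use only the pairwise similarities within the sample. Since the risk bounds are uniform in $\mu$, they also hold when $\mu$ is drawn from any prior.

\begin{example}\label{ex:three}
Let $\mu$ be uniform on $\{0,1,2\}$, with $x\sim y$ if $|x-y|\le1$. Then $\pr(D_2=1,D_3=0)=6/27$ and $\pr(D_2=0,D_3=1)=4/27$. In an exchangeable partition the first probability is twice the second. Hence no species sampling model generates these indicators.
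\end{example}

\subsection{Influence counts and latent frequencies}

To recover~\eqref{eq:classical} we need a substitute for the number of times a species has been seen. We use the following sets, introduced by \citet{CHK2016}.

\begin{definition}\label{def:inf}
The \emph{influence set} $C_i$ of a leader $i$ contains $i$ and no smaller index. Membership of $k=i+1,i+2,\dots$ is decided in turn, as follows.
\begin{itemize}
\item[i)] If $D_k=0$, then $k\in C_i$ when \emph{every} leader $l<k$ with $X_l\sim X_k$ belongs to $C_i$.
\item[ii)] If $D_k=1$, then $k\in C_i$ when \emph{some} index $l<k$ with $X_l\sim X_k$ belongs to $C_i$.
\end{itemize}
The \emph{influence count} of $i$ is $N_{i,n}=|C_{i,n}|$, where $C_{i,n}=C_i\cap\{1,\dots,n\}$. From now on, $F_{j,n}$ is the number of leaders $i\le n$ with $N_{i,n}=j$.
\end{definition}

When $\sim$ is transitive, $C_i$ consists of the objects of the same species as $X_i$, and $F_{j,n}$ has its usual meaning. In general, influence sets may overlap and need not cover the sample. They can be computed from the $nK_n$ comparisons between objects and leaders. Although they do not form a partition, each of them has the law of a block of an exchangeable partition, in the following sense.

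\begin{theorem}\label{thm:rep}
For every $(\X,\sim,\mu)$ there is a unique probability measure $\nu$ on $[0,1]$ such that, for all $n\ge1$ and all non-empty $C\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq:block}
\pr(C=C_{i,n}\text{ for some leader }i\le n)=\int p^{|C|-1}(1-p)^{n-|C|}\,\nu(dp).
\end{equation}
Both identities in~\eqref{eq:classical} hold with this $\nu$. Moreover, on the event $D_i=1$, the limit $P_i=\lim_{n\to\infty}N_{i,n}/n$ exists almost surely. Given $D_i=1$ and $P_i$, the indicators $\mathds 1(k\in C_i)$, $k>i$, are independent with mean $P_i$.
\end{theorem}

In Example~\ref{ex:three}, one finds $\nu=\frac13\delta_{1/3}+\frac23\delta_1$. The first influence set consists of the copies of $X_1$ if both endpoints are observed before the middle point, and it contains every index otherwise.

\subsection{Mean curves and species richness}

Theorem~\ref{thm:rep} implies that similarity produces essentially no new mean accumulation curves. It also extends the bound of \citet{Chao1984} on the species richness $K_\infty=\lim_{n\to\infty}K_n$.

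\begin{corollary}\label{cor:twin}
For every $(\X,\sim,\mu)$ there is a population of labelled species whose accumulation curve $(K_n^*)_{n\ge1}$ satisfies $|E(K_n)-E(K_n^*)|\le1$ for all $n$. Moreover, $E(K_\infty)=\int p^{-1}\nu(dp)$ and, whenever $E(F_{2,n})>0$,
\[
E(K_\infty)\ge E(K_n)+\frac{n-1}{n}\,\frac{\{E(F_{1,n})\}^2}{2E(F_{2,n})}.
\]
\end{corollary}

The representation also guides model choice. \citet{Zito2020} set $\pi_{n+1}=S(n)$ for a survival function $S$, with particular attention to
\begin{equation}\label{eq:LL}
S(t)=\frac{\alpha\phi^t}{\alpha\phi^t+t^{1-\sigma}},\qquad \alpha>0,\quad\sigma<1,\quad0<\phi\le1 .
\end{equation}
Under the leader rule, $S(n)$ must be a mixture of geometric sequences, however far $\sim$ is from being transitive.

\begin{corollary}\label{cor:LL}
If $\phi=1$ and $0\le\sigma<1$, then the sequence $S(n)$ in~\eqref{eq:LL} has the mixture form in~\eqref{eq:classical}. If $\sigma<0$, then no $(\X,\sim,\mu)$ has $\pi_{n+1}=S(n)$ for all $n$.
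\end{corollary}

\section{Estimation of the discovery probability}

Theorem~\ref{thm:rep} gives $E(F_{1,n}/n)=\pi_n$, which suggests the Good--Turing estimator $F_{1,n}/n$. Here $F_{1,n}$ is the number of leaders that were never the only earlier leader similar to a later object. The next result shows that this estimator tracks the random quantity $M_n$, even when $M_n$ is far from its mean.

\begin{theorem}\label{thm:GT}
For every $(\X,\sim,\mu)$ and every $n\ge1$, one has $E\{(F_{1,n}/n-M_n)^2\}\le 9/(2n)$.
\end{theorem}

The order $1/n$ is optimal already for labelled species \citep{RTS2017}. Cluster sizes do not enjoy such a guarantee. Suppose that each object with $D_k=0$ is assigned, on arrival, to one of the earlier leaders similar to it, and let $\tilde F_{1,n}$ be the number of resulting clusters of size one.

\begin{proposition}\label{pro:naive}
One always has $\tilde F_{1,n}\le F_{1,n}$. Let $\X=\mathds R$, with $x\sim y$ if $|x-y|\le1$.
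\begin{itemize}
\item[i)] There are distributions $\mu_n$ under which $\liminf_n E(M_n-\tilde F_{1,n}/n)>0$ for every assignment rule.
\item[ii)] If objects are assigned to the nearest leader, then for every $\varepsilon>0$ there are distributions $\mu_n$ under which $\liminf_nE(M_n)>0$ and $\limsup_nE(\tilde F_{1,n}/n)/E(M_n)\le\varepsilon$.
\end{itemize}
\end{proposition}

Thus a table of cluster sizes can suggest that a sample is much closer to saturation than it is.

\section{Extrapolation of the accumulation curve}

\subsection{Linear estimators}

In this Section we predict $K_{n+m}$ by a linear function of the counts. Matching expectations is not enough, because the first few objects can have a lasting effect. For example, let $\mu$ be diffuse, split $\X$ into two parts of masses $1/3$ and $2/3$, and let distinct points be similar when they lie in different parts. Then $K_n/n$ tends to $1/3$ or $2/3$ according to the position of $X_1$.

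We therefore condition on an initial stretch of $b$ objects. For $1\le b<n$ and a sequence $a=(a_j)_{j\ge0}$ with $a_0=0$ and $\|a\|=\sup_j|a_j|<\infty$, define
\begin{equation}\label{eq:Z}
Z=\sum_{b<i\le n:\,D_i=1}a_{N_{i,n}},\qquad \gamma=\frac{n-b}{b}.
\end{equation}

\begin{theorem}\label{thm:lin}
There is a measure $\nu_b$ on $[0,1]$ of total mass $M_b$, determined by $X_1,\dots,X_b$ and $(\X,\sim,\mu)$, such that for all $R\ge1$,
\begin{equation}\label{eq:means}
\begin{aligned}
E(Z\mid\F_b)&=\int\sum_{j=1}^{n-b}a_j\binom{n-b}jp^{j-1}(1-p)^{n-b-j}\,\nu_b(dp),\\
E(K_{b+R}-K_b\mid\F_b)&=\int\sum_{r=0}^{R-1}(1-p)^r\,\nu_b(dp).
\end{aligned}
\end{equation}
Moreover, for $R\ge b$,
\begin{equation}\label{eq:vars}
E\{\var(Z\mid\F_b)\}\le4\|a\|^2\gamma e^{8\gamma}E(K_b),\qquad
E\{\var(K_{b+R}\mid\F_b)\}\le6(R/b)^2E(K_b).
\end{equation}
\end{theorem}

By~\eqref{eq:means}, every linear estimator has the same bias formula as for labelled species. By~\eqref{eq:vars}, its variance exceeds the classical order $\|a\|^2E(K_n)$ by at most a factor depending on the fraction $b/n$.

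\subsection{The optimal rate}

Let $m\ge n$ and $\rho=(n+m)/n$. Let $\kappa$ be a number with $e^{10}<\kappa\le n$ and $E(K_n)\le\kappa$; for $n>e^{10}$ one may always take $\kappa=n$. Set
\[
\eta=\Big(\frac{10}{\log\kappa}\Big)^{1/2},\qquad b=\lfloor\eta n\rfloor,\qquad w=\frac{n-b}{n+m-b},\qquad \tau=(1-\eta)\log\kappa .
\]
Writing $L_j$ for the Laguerre polynomial of degree $j$, our predictor is
\begin{equation}\label{eq:est}
\hat K_{n+m}=K_b+\sum_{b<i\le n:\,D_i=1}a_{N_{i,n}},\qquad a_j=w\int_0^\tau e^{-wu}\{1-L_j(u)\}\,du .
\end{equation}
Letting $\tau\to\infty$ would give the Good--Toulmin coefficients $1-(1-1/w)^j$. Hence \eqref{eq:est} is a smoothed Good--Toulmin estimator in the spirit of \citet{ET1976} and \citet{OSW2016}, the latter of whom also use Bessel functions and Laguerre polynomials to control the bias. We write $\|Y\|_2=\{E(Y^2)\}^{1/2}$.

\begin{theorem}\label{thm:main}
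Let $x=(1-\eta)^2\rho^{-1}\log\kappa$. For every $(\X,\sim,\mu)$, every $n>e^{10}$ and every $m\ge n$, the predictor~\eqref{eq:est} with $\kappa=n$ satisfies
\begin{equation}\label{eq:main}
\|\hat K_{n+m}-K_{n+m}\|_2\le6(n+m)(1+x)e^{-x}.
\end{equation}
For any $\kappa$ as above, it satisfies $E|\hat K_{n+m}-K_{n+m}|\le(6+\eta^{-1})\,\rho\kappa\,(1+x)e^{-x}$.
\end{theorem}

For fixed $\rho$ the second bound is $\kappa^{1-1/\rho+o(1)}$. It depends on the number of discoveries rather than the number of objects, which matters in sequencing studies where $K_n$ is much smaller than $n$.

To discuss optimality, define the minimax risk
\[
\mathcal R_{n,m}=\sup_{(\X,\sim)}\ \inf_{\hat K}\ \sup_\mu\ \frac{\|\hat K-K_{n+m}\|_2}{n+m},
\]
where $\hat K$ ranges over functions of $X_1,\dots,X_n$. Let $\mathcal R^*_{n,m}\le\mathcal R_{n,m}$ be the corresponding risk for equality on the integers. We use two known lower bounds. For fixed $\rho\ge2$, \citet{PW2019} show that $\mathcal R^*_{n,m}$ is within logarithmic factors of $n^{-1/\rho}$. By Theorem~2 of \citet{OSW2016}, there are constants $c_1,c_2,c_3>0$ with $\mathcal R^*_{n,m}\ge c_1n^{-c_2n/m}$ whenever $m\ge c_3n$.

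\begin{corollary}\label{cor:minimax}
For fixed $\rho\ge2$, one has $\mathcal R_{n,m}=n^{-1/\rho+o(1)}$ as $n\to\infty$. For any sequence $m=m_n\ge n$, one has $\mathcal R_{n,m}\to0$ if and only if $m=o(n\log n)$.
\end{corollary}

Richness cannot be estimated without a restriction on rare objects. Under the usual restriction, \eqref{eq:est} needs a sample of order $H/\log H$, which is the optimal order for labelled species \citep{VV2011,WY2019}.

\begin{corollary}\label{cor:rich}
For every $\varepsilon\in(0,1)$ there is $c_\varepsilon$ such that, for all large $H$, some predictor based on $n=\lceil c_\varepsilon H/\log H\rceil$ objects satisfies $E|\hat K-K_\infty|\le\varepsilon H$ for every $\sim$ and every discrete $\mu$ whose atoms have mass at least $1/H$.
\end{corollary}

\begin{remark}
The order of arrival is essential. Let one point of mass $1/n$ be similar to all others, and let the rest of $\mu$ be diffuse, with no further similarities between distinct points. Cluster either by single linkage, or by the leader rule after sorting by a fixed priority in which the special point comes first. With probability tending to $e^{-1}$, that point is absent from the first $n$ objects. The number of clusters among $2n$ objects is then $1$ or $2n$, with limiting probabilities $1-e^{-1}$ and $e^{-1}$. For these two rules, consistent prediction is therefore impossible at $m=n$, even when $\mu$ is known.
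\end{remark}

\begin{remark}
For fixed $\rho$, the bound~\eqref{eq:main} exceeds $(n+m)n^{-1/\rho}$ by a factor $\exp\{O(\sqrt{\log n})\}$, whereas a power of $\log n$ suffices for labelled species. We have not determined whether this factor can be reduced to a power of $\log n$. The constants in $\eta$ and $\tau$ were chosen to simplify the proof and have not been tuned on data.
\end{remark}

\appendix
\section{Proofs}

We call two indices similar when their objects are similar. A finite sequence of objects is \emph{linked} if each term after the first is similar to an earlier term. A set $C\subseteq\{1,\dots,n\}$ is linked if $(X_k)_{k\in C}$ is linked in increasing order of $k$. The \emph{reduced run} for $C$ is the leader rule applied to $X_1,\dots,X_n$ with the indices in $C$ removed. We call $C$ \emph{hidden} if no leader of its reduced run is similar to an element of $C$. The first Lemma is a form of the invariance under reordering used by \citet[Section~3]{CHK2016}.

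\begin{lemma}\label{lem:hidden}
A non-empty set $C\subseteq\{1,\dots,n\}$ is linked and hidden if and only if $i=\min C$ is a leader and $C=C_{i,n}$.
\end{lemma}

\begin{proof}
Consider the property
\begin{quote}
$(*)$\quad the leaders of the reduced run are exactly the leaders of the full run that lie outside $C$.
\end{quote}

Suppose that $C$ is linked and hidden. We check $(*)$ by induction on $k\notin C$. If $k$ is not a reduced leader, it is similar to an earlier reduced leader, which is a full leader, so $D_k=0$. If $k$ is a reduced leader, it is similar to no earlier full leader outside $C$, and to no element of $C$, so $D_k=1$. This proves $(*)$. In particular, no leader outside $C$ is similar to an element of $C$, so $i=\min C$ is a leader.

We next check that $C$ obeys the two rules of Definition~\ref{def:inf} at each $k>i$, which gives $C=C_{i,n}$ by induction. Let $D_k=0$. If $k\in C$, every leader similar to $k$ is in $C$. If $k\notin C$, then $k$ is not a reduced leader, so it is similar to an earlier leader outside $C$. Now let $D_k=1$. If $k\in C$, it is similar to an earlier element of $C$, since $C$ is linked. If $k\notin C$, it is similar to no element of $C$.

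Conversely, let $C=C_{i,n}$ for a leader $i$. This set is linked, because every non-leader is similar to at least one earlier leader. Property $(*)$ again follows by induction: a leader outside $C$ is similar to no earlier leader, and a non-leader outside $C$ is similar to an earlier leader outside $C$. Finally, suppose that a leader $l\le n$ outside $C$ is similar to some $k\in C$. If $k<l$, rule ii) puts $l$ in $C$. If $l<k$, then $D_k=0$, and rule i) forces $l\in C$. Both are contradictions, so $C$ is hidden.
\end{proof}

We also need a one-step identity. For $y=(y_1,\dots,y_j)\in\X^j$, let $W_r(y)=\mu\{A_r\cap\bigcup_kB(y_k)\}$. A tuple $y\in A_r^j$ fails to lie in $A_{r+1}^j$ exactly when $X_{r+1}\in A_r\cap\bigcup_kB(y_k)$. Hence, for every measurable $\Gamma\subseteq\X^j$,
\begin{equation}\label{eq:step}
\mu^j(\Gamma\cap A_r^j)-E\{\mu^j(\Gamma\cap A_{r+1}^j)\mid\F_r\}=\int_{\Gamma\cap A_r^j}W_r\,d\mu^j .
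\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
We argue conditionally on $\F_b$ for an arbitrary $b\ge0$, as this is needed for Theorem~\ref{thm:lin}. Let $\Lambda_j\subseteq\X^j$ be the set of linked tuples, and define
\[
q_b(j,r)=E\{\mu^j(\Lambda_j\cap A_{b+r}^j)\mid\F_b\},\qquad j\ge1,\quad r\ge0 .
\]
For $\Gamma=\Lambda_j$, the right side of~\eqref{eq:step} equals $\mu^{j+1}(\Lambda_{j+1}\cap A_r^{j+1})$. Therefore
\begin{equation}\label{eq:rec}
q_b(j,r)-q_b(j,r+1)=q_b(j+1,r)\ge0 .
\end{equation}
So the sequence $q_b(1,r)=E(M_{b+r}\mid\F_b)$ is completely monotone. By Hausdorff's moment theorem, it equals $\int(1-p)^r\nu_b(dp)$ for a unique measure $\nu_b$ on $[0,1]$, whose mass is $M_b$. Iterating~\eqref{eq:rec} gives
\begin{equation}\label{eq:q}
q_b(j,r)=\int p^{j-1}(1-p)^r\,\nu_b(dp).
\end{equation}

Let $C\subseteq\{b+1,\dots,n\}$ have $j\ge1$ elements. Given $\F_b$, the final available set of its reduced run is distributed as $A_{n-j}$ and is independent of $(X_k)_{k\in C}$. The set $C$ is hidden exactly when all its objects lie in that available set. By Lemma~\ref{lem:hidden},
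\begin{equation}\label{eq:condblock}
\pr(C=C_{i,n}\text{ for some leader }i\mid\F_b)=q_b(j,n-b-j).
\end{equation}
Taking $b=0$ and $\nu=\nu_0$ proves~\eqref{eq:block}. The choice $C=\{n\}$ gives the formula for $\pi_n$, and hence uniqueness. Distinct leaders have distinct influence sets, so summing over sets of size $j$ gives the formula for $E(F_{j,n})$.

If $\min C=i$, then~\eqref{eq:block} reads
\[
\pr(D_i=1,\ C_{i,n}=C)=\int p^{j-1}(1-p)^{(n-i)-(j-1)}\,(1-p)^{i-1}\nu(dp).
\]
Given $D_i=1$, the sequence $\mathds 1(k\in C_i)$, $k>i$, is therefore a mixture of independent Bernoulli$(p)$ sequences, with mixing law $(1-p)^{i-1}\nu(dp)/\pi_i$. The strong law of large numbers identifies the mixing variable with $P_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twin}]
Let $g:(0,\infty)\to[0,1]$ be the non-increasing function that maps Lebesgue measure on $\{g>0\}$ to the measure $p^{-1}\nu(dp)$ on $(0,1]$. With $f_n(p)=1-(1-p)^n$, we have
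\[
\int_0^\infty g(u)\,du=1-\nu\{0\},\qquad E(K_n)=n\,\nu\{0\}+\int_0^\infty f_n\{g(u)\}\,du .
\]
Every integrable non-increasing $f:(0,\infty)\to[0,1]$ satisfies $0\le\int_0^\infty f-\sum_{h\ge1}f(h)\le1$. Take a population with diffuse mass $\nu\{0\}$, atoms $g(1),g(2),\dots$, and one further atom of size $p^*=\int_0^\infty g-\sum_hg(h)$. Then
\[
E(K_n)-E(K_n^*)=\Big[\int_0^\infty f_n\{g(u)\}\,du-\sum_{h\ge1}f_n\{g(h)\}\Big]-f_n(p^*),
\]
which is a difference of two numbers in $[0,1]$.

Summing the first identity in~\eqref{eq:classical} gives $E(K_\infty-K_n)=\int p^{-1}(1-p)^n\nu(dp)$ for $n\ge0$. If this is infinite there is nothing more to prove. Otherwise, the Cauchy--Schwarz inequality gives
\[
\Big\{\int(1-p)^{n-1}\nu(dp)\Big\}^2\le E(K_\infty-K_n)\int p(1-p)^{n-2}\nu(dp),
\]
and the second identity in~\eqref{eq:classical} turns this into the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LL}]
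For $\phi=1$ and $0\le\sigma<1$, the function $S$ is the completely monotone function $\alpha/(\alpha+t)$ composed with the Bernstein function $t^{1-\sigma}$. It is therefore completely monotone, and so a mixture of exponentials.

Suppose that $\sigma<0$ and $\pi_{n+1}=S(n)$ for all $n$. The function $G(z)=\int_{[0,1)}(1-p)^z\nu(dp)$ is bounded and analytic for $\mathrm{Re}\,z>0$, and so is
\[
\{(\alpha\phi^z+z^{1-\sigma})G(z)-\alpha\phi^z\}/(1+z)^{1-\sigma}.
\]
The latter vanishes at the positive integers. These violate the Blaschke condition for the half-plane, so it vanishes identically. Thus $S=G$ is convex on $(0,\infty)$. But $S(0)=1$ and $1-S(t)=o(t)$ as $t\downarrow0$, so convexity forces $S\ge1$, a contradiction.
\end{proof}

The next Lemma is the counterpart, for available sets, of the stability under deletion proved by \citet{CHK2016}.

\begin{lemma}\label{lem:contract}
Run the leader rule from two fixed initial available sets $A_0$ and $A_0'$, using the same independent draws from $\mu$. Then $E\{\mu(A_r\triangle A_r')\}\le\mu(A_0\triangle A_0')$ for all $r$.
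\end{lemma}

\begin{proof}
It suffices to treat one step, with draw $X$. Put $J=A_0\cap A_0'$ and $\Delta=A_0\triangle A_0'$. A point $y$ enters the symmetric difference only if $y\in J$, $X\in\Delta$ and $y\sim X$. It leaves the symmetric difference whenever $y\in\Delta$, $X\in J$ and $y\sim X$. By symmetry of $\sim$, these two sets of pairs $(X,y)$ have the same $\mu^2$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
Let $A^{-i}$ and $A^{-ik}$ be the final available sets when $X_i$, or both $X_i$ and $X_k$, are removed from $X_1,\dots,X_n$. Lemma~\ref{lem:hidden} gives $F_{1,n}=\sum_i\mathds 1(X_i\in A^{-i})$. The runs with and without $X_k$ have available sets $A_k$ and $A_{k-1}$ after index $k$, and then use the same draws. By Lemma~\ref{lem:contract},
\begin{equation}\label{eq:del}
\sum_{k=1}^nE\{\mu(A_n\triangle A^{-k})\}\le\sum_{k=1}^n(\pi_k-\pi_{k+1})\le1 .
\end{equation}
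Applying this to the sample without $X_i$ gives $\sum_{k\ne i}E\{\mu(A^{-i}\triangle A^{-ik})\}\le1$.

We now follow the leave-one-out argument of \citet{DW1979}. Define
\[
\xi_i=\mathds 1(X_i\in A^{-i})-\mu(A^{-i}),\qquad \xi_{i,k}=\mathds 1(X_i\in A^{-ik})-\mu(A^{-ik}).
\]
Both have mean zero given all objects other than $X_i$, and $\xi_{i,k}$ does not depend on $X_k$. Hence, for $i\ne k$,
\[
E(\xi_i\xi_k)=E\{(\xi_i-\xi_{i,k})(\xi_k-\xi_{k,i})\}\le\tfrac12E\{(\xi_i-\xi_{i,k})^2\}+\tfrac12E\{(\xi_k-\xi_{k,i})^2\}.
\]
Bounding a conditional variance by a second moment gives $E\{(\xi_i-\xi_{i,k})^2\}\le E\{\mu(A^{-i}\triangle A^{-ik})\}$. Since $E(\xi_i^2)\le1/4$, we obtain $\|\sum_i\xi_i\|_2^2\le5n/4$. Also $\|n^{-1}\sum_i\mu(A^{-i})-M_n\|_2^2\le1/n$, by Jensen's inequality and~\eqref{eq:del}. The claim follows from the triangle inequality and $(1+\sqrt5/2)^2<9/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:naive}]
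If $N_{i,n}\ge2$, the second element of $C_i$ is similar to $i$ and hence is not a leader. By rule i), its only earlier similar leader is $i$, so it is assigned to $i$. Thus every leader counted by $\tilde F_{1,n}$ is counted by $F_{1,n}$.

For i), let $\mu_n$ be uniform on the union of the groups $\{4h,4h+1,4h+2\}$, $h=1,\dots,n$. Points in different groups are not similar. With probability tending to $(e^{-1}/6)(2/27)=1/(81e)$, a given group receives exactly three objects, namely the two endpoints followed by the middle point. It then contributes two to $F_{1,n}$ and one to $\tilde F_{1,n}$. Hence $\liminf_nE(F_{1,n}-\tilde F_{1,n})/n\ge1/(81e)$, and Theorem~\ref{thm:GT} gives the claim.

For ii), fix a large integer $s$. Take $H=\lfloor n/(s^2+s+1)\rfloor$ equally likely groups $\{3h,3h+0.9,3h+1.1\}$, with masses proportional to $s^2$, $s$ and $1$ within each group. On the time scale $k/n$, the arrivals at the left, middle and right points of a group converge to independent Poisson processes on $[0,1]$ with these rates. With limiting probability $1-O(1/s)$, the first arrival is at the left point, that point is seen again, and the first arrival at the right point, if there is one, is followed by an arrival at the middle point. The group then has no cluster of size one. It never has more than two, so $\limsup_nE(\tilde F_{1,n})/H=O(1/s)$.

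With limiting probability $e^{-1}-O(1/s)$, the first arrival is at the left point and the right point is never seen. The right point then remains available, and it has mass at least $1/n$. So $\liminf_n nE(M_n)/H\ge e^{-1}-O(1/s)$, and it suffices to take $s$ large.
\end{proof}

The variance bound in Theorem~\ref{thm:lin} rests on counting the paths along which one object can affect another. Such counts are standard under bounded degrees \citep{PS2005,NO2008}, and an initial stretch of the process is known to reduce the maximum degree, with a logarithmic loss \citep{BFS2012}. Here we cannot afford that loss at every step of a path. The next Lemma avoids it by counting only induced paths.

A sequence of objects is an \emph{induced path} if consecutive terms are similar and non-consecutive terms are not. For $\ell,\ell'\ge0$, $0\le h\le\ell$ and $d=\ell+\ell'$, let $\Gamma(\ell,\ell',h)$ be the set of tuples $(y_0,\dots,y_d)$ such that both $(y_0,\dots,y_\ell)$ and $(y_h,y_{\ell+1},\dots,y_d)$ are induced paths.

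\begin{lemma}\label{lem:paths}
For $\Gamma=\Gamma(\ell,\ell',h)$ and every $b\ge1$,
\[
E\{\mu^{d+1}(\Gamma\cap A_b^{d+1})\}\le\Big(\frac2b\Big)^d\,\frac{E(K_b)}b .
\]
\end{lemma}

\begin{proof}
Write $\Gamma_r=\Gamma\cap A_r^{d+1}$ and $\psi_r=E\{\mu^{d+1}(\Gamma_r)\}$. For $d=0$ the claim is $\pi_{b+1}\le E(K_b)/b$, which holds by monotonicity. So let $d\ge1$. We may assume $\psi_b>0$, and then $\pi_{r+1}\ge\psi_r>0$ for $r\le b$.

Each $y_k$ with $k\ge1$ has a predecessor on its path, which is the first path if $k\le\ell$ and the second otherwise. Let $G_k$ be the set of points of $A_r$ that are similar to this predecessor and to no earlier term of that path. Then $G_k$ depends on $y$ only through $y_0,\dots,y_{k-1}$, and
\[
\Gamma_r=\{y:y_0\in A_r,\ y_1\in G_1,\dots,y_d\in G_d\}.
\]
The numbers $\mu(G_k)$ are positive almost everywhere on $\Gamma_r$. Integrating out $y_d,\dots,y_1$ in turn gives
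\[
\int_{\Gamma_r}\prod_{k=1}^d\mu(G_k)^{-1}\,d\mu^{d+1}\le M_r .
\]
The sets $G_1,\dots,G_\ell$ are disjoint, as are $G_{\ell+1},\dots,G_d$, and all lie in $A_r\cap\bigcup_kB(y_k)$. Hence $\sum_k\mu(G_k)\le2W_r$, and the inequality of arithmetic and geometric means gives $\prod_k\mu(G_k)\le(2W_r/d)^d$. Consequently
\[
E\int_{\Gamma_r}W_r^{-d}\,d\mu^{d+1}\le(2/d)^d\pi_{r+1},\qquad
E\int_{\Gamma_r}W_r\,d\mu^{d+1}=\psi_r-\psi_{r+1},
\]
where the equality is~\eqref{eq:step}. H\"older's inequality, applied to $1=W_r^{d/(d+1)}(W_r^{-d})^{1/(d+1)}$, yields
\[
\psi_r^{d+1}\le(\psi_r-\psi_{r+1})^d(2/d)^d\pi_{r+1}.
\]
By convexity of $u\mapsto u^{-1/d}$, it follows that for $r<b$,
\[
\psi_{r+1}^{-1/d}-\psi_r^{-1/d}\ge\frac{\psi_r-\psi_{r+1}}{d\,\psi_r^{1+1/d}}\ge\frac12\pi_{r+1}^{-1/d}.
\]
Summing over $r=0,\dots,b-1$ and using Jensen's inequality gives $\psi_b^{-1/d}\ge(b/2)\{E(K_b)/b\}^{-1/d}$, which is the claim.
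\end{proof}

Since $\Gamma(1,0,0)=\Lambda_2$, a special case of Lemma~\ref{lem:paths} is
\begin{equation}\label{eq:q2}
q_0(2,b)=E\int p\,\nu_b(dp)\le2E(K_b)/b^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
The first identity in~\eqref{eq:means} follows by multiplying~\eqref{eq:condblock} by $a_{|C|}$ and summing over $C$. The second follows from~\eqref{eq:q} with $j=1$.

\smallskip\noindent\emph{The effect of one deletion.}
Let $V=\{k:b<k\le n,\ X_k\in A_b\}$, regarded as a graph in which distinct similar indices are neighbours. An index in $\{b+1,\dots,n\}\setminus V$ is similar to a leader in $\{1,\dots,b\}$. So it is not a leader, and it belongs to no $C_i$ with $i>b$. An index in $V$ is similar to no leader in $\{1,\dots,b\}$. Hence $Z$ can be computed from the ordered graph $V$ alone.

Call a sequence of distinct indices \emph{unimodal} if it first increases and then decreases, where either part may be empty. For $v\in V$, let $I_v$ be the number of $i\in V$ joined to $v$ by a unimodal induced path in $V$, including $i=v$. Set $I_v=0$ for $v\notin V$. Let $Z^{-v}$ be the value of $Z$ when $X_v$ is removed. We claim that
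\begin{equation}\label{eq:local}
|Z-Z^{-v}|\le2\|a\|I_v,\qquad b<v\le n .
\end{equation}
This is clear for $v\notin V$. For $v\in V$, let $U(v)$ be the set of indices reachable from $v$ by an increasing path in $V$, including $v$. An index outside $U(v)$ has no earlier neighbour in $U(v)$. By induction, removing $v$ therefore changes the leader status of no index outside $U(v)$.

Suppose that $U(i)\cap U(v)=\emptyset$. Then every element of $U(i)$, and every earlier neighbour of such an element, lies outside $U(v)$ and keeps its status. If $i$ is a leader, its influence set is linked and hence contained in $U(i)$, both before and after the removal. The recursion in Definition~\ref{def:inf} is therefore unchanged, and so is the contribution of $i$ to $Z$.

Suppose instead that $U(i)$ and $U(v)$ meet, and let $k$ be their smallest common element. Increasing paths from $v$ and from $i$ to $k$ meet only at $k$, so together they form a unimodal path from $v$ to $i$. Shortcutting between non-consecutive neighbours makes this path induced, and a subsequence of a unimodal sequence is unimodal. Thus $i$ is counted by $I_v$, which proves~\eqref{eq:local}.

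\smallskip\noindent\emph{The variance of $Z$.}
As $Z^{-v}$ does not depend on $X_v$, the Efron--Stein inequality \citep[Theorem~3.1]{BLM2013} and~\eqref{eq:local} give
\begin{equation}\label{eq:ES}
E\{\var(Z\mid\F_b)\}\le\sum_{v=b+1}^nE\{(Z-Z^{-v})^2\}\le4\|a\|^2E\Big(\sum_vI_v^2\Big).
\end{equation}
The sum $\sum_vI_v^2$ counts triples $(v,i,i')$ with unimodal induced paths from $v$ to $i$ and from $v$ to $i'$. Write the first path as $(k_0,\dots,k_\ell)$. Let $k_h$ be the last index of the second path that lies on the first, and let $(k_{\ell+1},\dots,k_{\ell+\ell'})$ be the remainder of the second path. All these indices are distinct, the two sequences just written are unimodal, and
\[
(X_{k_0},\dots,X_{k_{\ell+\ell'}})\in\Gamma(\ell,\ell',h)\cap A_b^{\ell+\ell'+1}.
\]
The triple can be recovered from $\ell$, $\ell'$, $h$ and the indices.

A set of $s$ indices has at most $2^{s-1}$ unimodal arrangements if $s\ge1$, and one if $s=0$. The objects with indices above $b$ are independent of $A_b$. Lemma~\ref{lem:paths} therefore gives
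\begin{align*}
E\Big(\sum_vI_v^2\Big)
&\le\sum_{\ell,\ell'\ge0}(\ell+1)\,\frac{2^\ell(n-b)^{\ell+1}}{(\ell+1)!}\,\frac{2^{\ell'}(n-b)^{\ell'}}{\ell'!}\Big(\frac2b\Big)^{\ell+\ell'}\frac{E(K_b)}b\\
&=\gamma E(K_b)\sum_{\ell,\ell'\ge0}\frac{(4\gamma)^\ell}{\ell!}\frac{(4\gamma)^{\ell'}}{\ell'!}=\gamma e^{8\gamma}E(K_b).
\end{align*}
Together with~\eqref{eq:ES}, this proves the first bound in~\eqref{eq:vars}.

\smallskip\noindent\emph{The variance of $K_{b+R}$.}
Let $\Phi_s(A)$ be the expected available mass after $s$ draws, starting from the available set $A$. Then $E(M_r\mid\F_k)=\Phi_{r-k}(A_k)$ for $k\le r$. Lemma~\ref{lem:contract} gives $|\Phi_{r-k}(A_k)-\Phi_{r-k}(A_{k-1})|\le M_{k-1}-M_k$, and $\Phi_{r-k}(A_{k-1})$ is $\F_{k-1}$-measurable. By orthogonality of martingale increments, for $r\ge b$,
\[
E\{\var(M_r\mid\F_b)\}=\sum_{k=b+1}^rE[\var\{\Phi_{r-k}(A_k)\mid\F_{k-1}\}]\le\sum_{k>b}E\{(M_{k-1}-M_k)^2\}.
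\]
The $k$th term on the right is the probability that $X_k$ and two further independent draws all lie in $A_{k-1}$, with both draws similar to $X_k$. Such a triple is linked, so this term is at most $q_0(3,k-1)$. By~\eqref{eq:rec} and~\eqref{eq:q2}, the sum is at most $q_0(2,b)\le2E(K_b)/b^2$.

Now write
\[
K_{b+R}-K_b=\sum_{r=b}^{b+R-1}M_r+\sum_{r=b}^{b+R-1}(D_{r+1}-M_r).
\]
The second sum is a martingale with second moment at most $R\pi_{b+1}\le RE(K_b)/b$. By the triangle inequality,
\[
\|K_{b+R}-E(K_{b+R}\mid\F_b)\|_2\le\{\sqrt2\,R/b+(R/b)^{1/2}\}\{E(K_b)\}^{1/2}.
\]
Since $R\ge b$ and $(1+\sqrt2)^2<6$, the second bound in~\eqref{eq:vars} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $R=n+m-b$ and $\delta=(1+w\tau)e^{-w\tau}$. We first record some consequences of the choice of parameters. As $\eta<1$ and $\eta^2n=10n/\log\kappa\ge10$, we have $n>b\ge\eta n-1\ge\eta n/(1+\eta)$. Thus $b\ge1$ and $\gamma\le1/\eta$. Using $5/\eta=(\eta/2)\log\kappa$, we get
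\begin{equation}\label{eq:tune}
e^{5\gamma}\kappa^{1/2}\le\kappa^{(1+\eta)/2}=\kappa e^{-\tau/2}.
\end{equation}
Also $R\ge b$ and $(1-\eta)/\rho\le w\le1/2$. Hence $w\tau\ge x$, so that $\delta\le(1+x)e^{-x}$, and $\delta e^{\tau/2}\ge1$.

\smallskip\noindent\emph{The coefficients.}
Let $J_0$ be the Bessel function of order zero. For $u,\lambda\ge0$ we use the classical facts \citep{Szego1975}
\[
|L_j(u)|\le e^{u/2},\qquad e^{-\lambda}\sum_{j\ge0}\frac{\lambda^j}{j!}L_j(u)=J_0(2\sqrt{\lambda u}),\qquad w\int_0^\infty e^{-wu}J_0(2\sqrt{\lambda u})\,du=e^{-\lambda/w}.
\]
We also have $0\le1-J_0(z)\le z^2/4$ for real $z$, because $J_0(z)$ is the mean of $\cos(z\sin\theta)$ over $\theta\in[0,\pi]$. Since $L_0=1$, we have $a_0=0$, and the first fact gives
\begin{equation}\label{eq:anorm}
\|a\|\le1+w\tau e^{(1/2-w)\tau}\le\delta e^{\tau/2}.
\end{equation}
If $Y$ is Poisson with mean $\lambda$, the other facts give
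\begin{equation}\label{eq:poisson}
|1-e^{-\lambda/w}-E(a_Y)|=w\int_\tau^\infty e^{-wu}\{1-J_0(2\sqrt{\lambda u})\}\,du\le\lambda w\int_\tau^\infty ue^{-wu}\,du=\frac{\lambda\delta}w .
\end{equation}

\smallskip\noindent\emph{The bias.}
For $p\in(0,1]$ take $\lambda=(n-b)p$, so that $\lambda/w=Rp$, and let $Y'$ be binomial with parameters $n-b$ and $p$. By Le Cam's inequality, the laws of $Y$ and $Y'$ are within $(n-b)p^2$ in total variation. Moreover, $|e^{-Rp}-(1-p)^R|\le Rp^2/2$. So~\eqref{eq:poisson} implies
\[
\frac{|E(a_{Y'})-\{1-(1-p)^R\}|}p\le R\delta+\{2\|a\|(n-b)+R/2\}\,p .
\]
The left side is the absolute difference of the two polynomial integrands in~\eqref{eq:means}, and the bound extends to $p=0$ by continuity. Writing $Q=\int p\,\nu_b(dp)$, we obtain
\[
|E(\hat K_{n+m}-K_{n+m}\mid\F_b)|\le R\delta M_b+\{2\|a\|(n-b)+R/2\}\,Q .
\]
Since $0\le Q\le1$, inequality~\eqref{eq:q2} gives $\|Q\|_2\le(2\kappa)^{1/2}/b$.

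\smallskip\noindent\emph{The total error.}
Adding the fluctuations of $Z$ and $K_{n+m}$ around their conditional means, which are bounded in~\eqref{eq:vars}, we find that $|\hat K_{n+m}-K_{n+m}|\le R\delta M_b+T$ for a random variable $T$ with
\[
\|T\|_2\le\kappa^{1/2}\Big\{\|a\|\big(2\sqrt2\,\gamma+2\gamma^{1/2}e^{4\gamma}\big)+\frac Rb\Big(\frac{\sqrt2}2+\sqrt6\Big)\Big\}.
\]
Each of $2\sqrt2\,\gamma$ and $2\gamma^{1/2}e^{4\gamma}$ is at most $e^{5\gamma}$, and $R/b\le\rho(1+\gamma)\le\rho e^{5\gamma}$. By~\eqref{eq:tune}, \eqref{eq:anorm} and $\delta e^{\tau/2}\ge1$,
\[
\|T\|_2\le\kappa e^{-\tau/2}(2\|a\|+4\rho)\le(2+4\rho)\kappa\delta\le5\rho\kappa\delta .
\]
For $\kappa=n$, the bounds $M_b\le1$ and $R\le\rho n$ give~\eqref{eq:main}. For general $\kappa$, we use instead $RE(M_b)\le R\kappa/b\le(1+\eta^{-1})\rho\kappa$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
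With $\kappa=n$ we have $\eta\to0$. So~\eqref{eq:main} gives $\mathcal R_{n,m}\le n^{-1/\rho+o(1)}$ for fixed $\rho$, and $\mathcal R_{n,m}\to0$ whenever $\rho=o(\log n)$. The matching lower bound for fixed $\rho$ follows from $\mathcal R_{n,m}\ge\mathcal R^*_{n,m}$ and the result of \citet{PW2019}. If $m\ge\varepsilon n\log n$ along a subsequence, the bound of \citet{OSW2016} gives $\mathcal R_{n,m}\ge c_1e^{-c_2/\varepsilon}$ for all large $n$ in that subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rich}]
Use $\hat K=\hat K_{n+m}$ with $\kappa=n$ and $n+m=\lceil H\log(2/\varepsilon)\rceil$, so that $m\ge n>e^{10}$ for large $H$. An atom can be a leader only at its first appearance, and there are at most $H$ atoms. Hence
\[
E(K_\infty-K_{n+m})\le H(1-1/H)^{n+m}\le\varepsilon H/2 .
\]
In Theorem~\ref{thm:main}, $x\to c_\varepsilon/\log(2/\varepsilon)$ as $H\to\infty$. For a large enough $c_\varepsilon$, the right side of~\eqref{eq:main} is therefore eventually at most $\varepsilon H/2$.
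\end{proof}

\end{document}
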